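\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}_0}
\newcommand{\e}{\mathfrak{e}_0}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Density of a Bound Polaron in a Strong Magnetic Field]
{Electron Density of the Polaron Hydrogenic Atom in a Strong Magnetic Field:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Ghanta's theorem that the
longitudinal electron density of a Coulomb-bound Fr\"ohlich polaron approaches
a squared hyperbolic secant as the magnetic field grows. The convergence is
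shown to be uniform, with a rate.
\end{abstract}

\maketitle

\section{Introduction}

\noindent An electron attracted to a charged impurity in a polar crystal is
described by Fr\"ohlich's polaron Hamiltonian \cite{Frohlich} with a Coulomb
potential added. A strong magnetic field squeezes the electron into a thin
needle, along which Coulomb forces act like contact forces. Without phonons
this picture was made rigorous for Hydrogen by Avron, Herbst and Simon in 1981
\cite{AHS}, and later for larger atoms in \cite{LSY},\cite{BSY}.

For the polaron without impurity the reduction to one dimension was proposed in
1992 by Kochetov, Leschke and Smondyrev \cite{KLS}. Frank and Geisinger
\cite{FG} proved it for the ground-state energy, building on Lieb and Thomas'
treatment of strong coupling \cite{LT}. In 2018 Ghanta \cite{Ghanta} included
the impurity and determined the limiting electron density in the direction of
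the field. More recent work on the shape of the ground state \cite{WZ} concerns
Pekar's model, in which the phonon field is classical.

The proof in \cite{Ghanta} relies on much of \cite{FG}. It passes through a
projection onto the lowest Landau level, several successive cutoffs, block
modes and coherent-state integrals. The argument is then rerun for a perturbed
Hamiltonian, and the limiting energy is differentiated by means of a
compactness theorem.

Here Ghanta's theorem is derived, for all values of the coupling constants,
from a single lower bound that controls the energy and the density at once.
Landau-level projections, block modes, perturbed Hamiltonians and compactness
do not appear, and no result of \cite{FG} or \cite{Ghanta} is assumed. The
shorter argument also gives uniform convergence and a smaller error in the
energy.

\section{Model and Main Result}

\noindent Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3)$, with
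$[a_k,a_{k'}^\dagger]=\delta(k-k')$ and $\N=\int a_k^\dagger a_k\,dk$. Write
$a(f)=\int\overline{f(k)}a_k\,dk$ and $\Phi(f)=a(f)+a^\dagger(f)$. For fixed
$\alpha\ge0$ and $\beta>0$ the Hamiltonian on $L^2(\R^3)\otimes\mathcal F$ is
\[
\mathbb H(B):=H_B-\partial_3^2-\beta|x|^{-1}+\N+\sqrt\alpha\,\Phi(v_x),
\qquad v_x(k):=\frac{e^{-ik\cdot x}}{2\pi|k|}.
\]
Here $x=(x_\perp,x_3)$, and $H_B=\sum_{j=1,2}(-i\partial_j+A_j)^2\ge B$ is the
Landau Hamiltonian with $A=\frac B2(-x_2,x_1,0)$. The Hamiltonian is understood
as a quadratic form on the space $\mathcal D$ of all $\Psi$ for which
$\|(-i\nabla+A)\Psi\|$ and $\|\sqrt{\N}\Psi\|$ are finite. As usual
$\Phi(v_x)$ is the limit of the forms $\Phi(1_{\{|k|\le\Lambda\}}v_x)$ as
$\Lambda\to\infty$. The infimum of $\langle\Psi,\mathbb H(B)\Psi\rangle$ over
normalized $\Psi\in\mathcal D$ is denoted $E_0(B)$.

Throughout $\ell:=\ln B\ge3$, and $C$ stands for positive constants depending
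only on $\alpha$ and $\beta$. Along the field the electron lives on the length
scale $1/\ell$, where it is governed by the functional
\[
\E(\varphi):=\int_\R|\varphi'|^2dt-\frac\alpha2\int_\R|\varphi|^4dt
-\beta|\varphi(0)|^2,\qquad \varphi\in H^1(\R),\ \|\varphi\|_2=1.
\]
Its minimum and its positive minimizer will turn out to be
\[
\e:=-\frac{\alpha^2+6\alpha\beta+12\beta^2}{48},\qquad
\phi_0(t):=\frac{\alpha+2\beta}
{\sqrt{8\alpha}\,\cosh\big(\frac{\alpha+2\beta}4|t|
+\tanh^{-1}\frac{2\beta}{\alpha+2\beta}\big)}.
\]
For $\alpha=0$ the second formula is read as its limit
$\phi_0(t)=\sqrt{\beta/2}\,e^{-\beta|t|/2}$.

\begin{thm}\label{thm:energy}
As $B\to\infty$,
\[
E_0(B)=B+\e(\ln B)^2+\mathcal O\big((\ln B)^{6/5}\big).
\]
\end{thm}

\noindent This was proved in \cite{Ghanta} with the error
$\mathcal O((\ln B)^{3/2})$. For normalized $\Psi\in\mathcal D$ the rescaled
longitudinal density
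\[
\rho_\Psi(t):=\frac1\ell\int_{\R^2}\|\Psi(x_\perp,t/\ell)\|_{\mathcal F}^2\,dx_\perp
\]
is a continuous probability density on $\R$. The main result is the following.

\begin{thm}\label{thm:main}
The functional $\E$ has the minimizer $\phi_0$, unique up to a constant phase.
For $B\ge C$ and every normalized $\Psi\in\mathcal D$,
\begin{equation}\label{eq:rate}
\|\rho_\Psi-\phi_0^2\|_\infty^2\le
C\,\frac{\langle\Psi,\mathbb H(B)\Psi\rangle-E_0(B)}{(\ln B)^2}+C(\ln B)^{-4/5}.
\end{equation}
In particular, let $\Psi^{(B)}\in\mathcal D$ be normalized with
$\langle\Psi^{(B)},\mathbb H(B)\Psi^{(B)}\rangle=E_0(B)+o((\ln B)^2)$. Then
$\rho_{\Psi^{(B)}}\to\phi_0^2$ uniformly and in $L^1(\R)$, and
\begin{equation}\label{eq:weak}
\lim_{B\to\infty}\int_\R W(t)\,\rho_{\Psi^{(B)}}(t)\,dt
=\int_\R W(t)\,\phi_0(t)^2\,dt
\end{equation}
whenever $W$ is a bounded Borel measure plus a function in $L^\infty(\R)$.
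\end{thm}

\noindent The uniqueness statement and \eqref{eq:weak} make up Theorem 2.2 of
\cite{Ghanta}.

It is convenient to measure lengths in units of $1/\ell$. Let $U$ be the tensor
product of $\psi\mapsto\ell^{-3/2}\psi(\cdot/\ell)$ with the second
quantization of $f\mapsto\ell^{3/2}f(\ell\,\cdot)$. With $b:=B/\ell^2>1$,
\begin{equation}\label{eq:K}
\mathbb K:=\ell^{-2}U\mathbb H(B)U^*
=H_b-\partial_3^2-\frac{\beta}{\ell|x|}+\ell^{-2}\N
+\sqrt\alpha\,\ell^{-3/2}\Phi(v_x),
\end{equation}
and $\rho_\Psi(t)=\int_{\R^2}\|(U\Psi)(x_\perp,t)\|^2_{\mathcal F}\,dx_\perp$.

The proof rests on three observations. First, the lower bound needs nothing
from the magnetic field beyond $H_b\ge b$. All errors are small multiples of
the anisotropic kinetic energy $b^{-1}H_b-\partial_3^2$, and transverse kinetic
energy in this amount can be spent almost for free. Second, after one cutoff
the field operators at different points commute, and $\N$ dominates the
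integral of their squares over an interval. The phonons may therefore be
treated as a random classical potential, which exhibits $\rho_\Psi$ as an
average of one-dimensional densities. Third, $\E-\e$ is a sum of two squares,
and these control the distance to the minimizer.

Several ingredients are borrowed. The upper bound uses Pekar's product state
\cite{Pekar} as in \cite{FG},\cite{Ghanta}. The commutator in
Lemma~\ref{lem:cutoff} is an anisotropic form of Lieb and Yamazaki's \cite{LY}.
The scheme of cutting off, localizing and averaging over classical fields is
Lieb and Thomas' \cite{LT}, and Lemma~\ref{lem:field} takes the place of their
block modes and coherent states. Treating the field as a multiplication
operator is standard, cf.\ \cite{FS}. Freezing $x_\perp$ in the field
operators, and the logarithmic bound \eqref{eq:slice}, come from \cite{FG}. The
splitting in Lemma~\ref{lem:log} is the one used in
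\cite{LSY},\cite{FG},\cite{Ghanta}. The minimizer of $\E$ is well known
\cite{ANV},\cite{Ghanta}, and for $\beta=0$ it goes back to \cite{Nagy}.
Completing a square to reach a first-order equation is Bogomol'nyi's device
\cite{Bog}; see \cite{ALN} for a two-dimensional instance in which, as here,
the superpotential depends on the density.

Section~\ref{sec:1d} treats the functional $\E$. Sections~\ref{sec:upper} and
\ref{sec:lower} contain the upper and the lower bound, which together give
Theorem~\ref{thm:energy}. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

\section{Factorizing the One-Dimensional Energy}\label{sec:1d}

\begin{thm}\label{thm:1d}
Let $\varphi\in H^1(\R)$ with $\|\varphi\|_2=1$. Then $\E(\varphi)\ge\e$, with
equality exactly when $\varphi$ is $\phi_0$ times a constant phase. Moreover
\begin{align}
\|\varphi'\|_2^2&\le2\big(\E(\varphi)-\e\big)+C,\label{eq:coercive}\\
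\big\||\varphi|^2-\phi_0^2\big\|_\infty^2&\le C\big(\E(\varphi)-\e\big).
\label{eq:stable}
\end{align}
\end{thm}

\begin{proof}
\textbf{Step 1} (Two squares). Put
\[
m(t):=\int_\R\sgn(t-s)|\varphi(s)|^2ds,\qquad
w:=\frac\alpha4m+\frac\beta2\sgn,\qquad r:=\varphi'+w\varphi.
\]
The function $m$ increases from $-1$ to $1$, and $m'=2|\varphi|^2$. Integration
by parts gives
$\int w\,(|\varphi|^2)'=-\frac\alpha2\int|\varphi|^4-\beta|\varphi(0)|^2$,
while
\[
\int_\R w^2|\varphi|^2dt=\frac12\int_\R w^2m'\,dt
=\frac{\alpha^2}{48}+\frac{\beta^2}4+\frac{\alpha\beta}8\big(1-m(0)^2\big).
\]
Expanding $\|r\|_2^2$ therefore yields
\begin{equation}\label{eq:squares}
\E(\varphi)-\e=\|r\|_2^2+\frac{\alpha\beta}8\,m(0)^2.
\end{equation}
Since $\|\varphi'\|_2\le\|r\|_2+\alpha/4+\beta/2$, this proves
\eqref{eq:coercive}.

Let $m_0,w_0,r_0$ be the functions belonging to $\phi_0$. With
$\lambda=(\alpha+2\beta)/4$, $\lambda\tanh\tau=\beta/2$ and $\alpha>0$, direct
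integration gives
\[
2\int_0^t\phi_0^2\,ds=\frac4\alpha\Big(\lambda\tanh(\lambda t+\tau)-\frac\beta2\Big)
\qquad(t\ge0).
\]
So the even function $\phi_0$ is normalized, $m_0(0)=0$, and
$w_0=-\phi_0'/\phi_0$, that is $r_0=0$. For $\alpha=0$ these three facts are
immediate. Hence $\E(\phi_0)=\e$.

\textbf{Step 2} (Stability). By the Schwarz inequality the integral of
\[
(|\varphi|^2)'+wm'=2\re(\overline\varphi\,r)
\]
over any interval has modulus at most $2\|r\|_2$. Integrating over $\R$, and
over $(t,\infty)$ with $t\ge0$, gives respectively
\[
\beta|m(0)|\le2\|r\|_2,\qquad
\Big|m'-\frac\alpha4(1-m^2)-\beta(1-m)\Big|\le4\|r\|_2\ \text{ on }[0,\infty).
\]
For $m_0$ both left sides vanish. Thus $h:=m-m_0$ satisfies
\begin{equation}\label{eq:ode}
\Big|h'+\beta h+\frac\alpha4(m+m_0)h\Big|\le4\|r\|_2\ \text{ on }[0,\infty).
\end{equation}
On this half-line $m+m_0\ge-|m(0)|$ and $|h|\le2$, so almost everywhere
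\[
|h|'+\beta|h|\le\frac\alpha2|m(0)|+4\|r\|_2\le C\|r\|_2.
\]
As $|h(0)|=|m(0)|\le C\|r\|_2$, Gr\"onwall's inequality gives
$|h|\le C\|r\|_2$ on $[0,\infty)$. Then \eqref{eq:ode} gives the same bound for
$h'=2(|\varphi|^2-\phi_0^2)$. Together with \eqref{eq:squares} this is
\eqref{eq:stable} on $[0,\infty)$. The other half-line follows on replacing
$\varphi(t)$ by $\varphi(-t)$.

Finally, if $\E(\varphi)=\e$, then $|\varphi|=\phi_0$ and $r=0$. Thus
$\varphi'=-w_0\varphi$, and $\varphi$ is a constant multiple of $\phi_0$.
\end{proof}

\section{Upper Bound to the Ground-State Energy}\label{sec:upper}

\begin{thm}\label{thm:upper}
$E_0(B)\le B+\e\ell^2+C\ell\ln\ell$.
\end{thm}

\begin{proof}
Let $\gamma(x_\perp)=\sqrt{b/2\pi}\,e^{-b|x_\perp|^2/4}$, so that
$H_b\gamma=b\gamma$, and let $\psi(x)=\gamma(x_\perp)\phi_0(x_3)$. The function
$F:=\int\psi(x)^2v_x\,dx$ satisfies
\[
\|F\|_2^2=\frac12\iint\frac{\psi(x)^2\psi(y)^2}{|x-y|}\,dx\,dy<\infty.
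\]
Let $\zeta\in\mathcal F$ be the normalized coherent state with
$a_k\zeta=-\sqrt{\alpha\ell}\,F(k)\zeta$. The expectation of $\mathbb K$ in
$\psi\otimes\zeta$ equals
\begin{equation}\label{eq:pekar}
b+\|\phi_0'\|_2^2-\frac\beta\ell\int\frac{\psi(x)^2}{|x|}\,dx
-\frac\alpha{2\ell}\iint\frac{\psi(x)^2\psi(y)^2}{|x-y|}\,dx\,dy.
\end{equation}
Under the weight $\gamma(x_\perp)^2\gamma(y_\perp)^2$ the means of
$|x_\perp|^2$ and $|x_\perp-y_\perp|^2$ are at most $4/b$. By Jensen's
inequality each of the two integrals in \eqref{eq:pekar} is therefore at least
\[
\int_\R\frac{g(t)}{\sqrt{4/b+t^2}}\,dt,
\]
with $g=\phi_0^2$ for the first and $g=\phi_0^2*\phi_0^2$ for the second. Both
functions are bounded, Lipschitz and integrable, and their values at the origin
are $\phi_0(0)^2$ and $\|\phi_0\|_4^4$. Since $2\arsinh(\sqrt b/2)\ge\ln b$,
Lemma~\ref{lem:log} bounds the last integral from below by
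$(\ell-2\ln\ell)g(0)-C$. So \eqref{eq:pekar} is at most
$b+\E(\phi_0)+C\ell^{-1}\ln\ell$. Multiplying by $\ell^2$ gives the theorem.
\end{proof}

\section{Lower Bound to the Ground-State Energy}\label{sec:lower}

\begin{thm}\label{thm:lower}
For $B\ge C$ and every normalized $\Psi\in\mathcal D$,
\[
\langle\Psi,\mathbb H(B)\Psi\rangle\ge
B+\e\ell^2+C^{-1}\ell^2\|\rho_\Psi-\phi_0^2\|_\infty^2-C\ell^{6/5}.
\]
\end{thm}

\noindent Three form inequalities prepare the proof, which is completed in
Subsection~\ref{sub:end}. They are stated in the units of \eqref{eq:K}, with
\[
\theta:=\ell^{-4/5},\qquad T:=b^{-1}H_b-\partial_3^2\ge1.
\]

\subsection{From the Coulomb potential to a delta well}

\begin{lem}\label{lem:coulomb}
$|x|^{-1}\le\ell\,\delta(x_3)+CT$.
\end{lem}

\begin{proof}
The phonons play no role, so consider a scalar function $\psi$ in the form
domain of $T$. Fix $x_\perp\neq0$ and put $u=\psi(x_\perp,\cdot)$. From
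$\|u\|_\infty^2\le\|u\|_2\|u'\|_2$ and $|u(t)-u(0)|\le|t|^{1/2}\|u'\|_2$ it
follows that Lemma~\ref{lem:log} applies to $g=|u|^2$ with
$L=2\|u\|_{H^1}^2$. Thus
\[
\int_\R\frac{|u(x_3)|^2}{|x|}\,dx_3
\le2\arsinh\big(|x_\perp|^{-1}\big)|u(0)|^2+9\|u\|_{H^1}^2.
\]
Let $\sigma:=1+(\sqrt b\,|x_\perp|)^{-1}$. Since $\arsinh y\le\ln(3y)$ for
$y\ge1$, and $9b\le B$,
\[
2\arsinh\big(|x_\perp|^{-1}\big)\le2\ln(3\sqrt b\,\sigma)\le\ell+2\sqrt\sigma.
\]
Also $2\sqrt\sigma\,|u(0)|^2\le\sigma\|u\|_2^2+\|u'\|_2^2$. Integration over
$x_\perp$ now gives
\[
|x|^{-1}\le\ell\,\delta(x_3)+\sigma+9-10\,\partial_3^2.
\]
It remains to note that $\sigma\le2+b^{-1}H_b$. Indeed, for $f$ in the form
domain of $H_b$ on $\R^2$,
\[
\int_{\R^2}\frac{|f|^2}{|x_\perp|}\,dx_\perp
=-\int_{\R^2}\frac{x_\perp}{|x_\perp|}\cdot\nabla|f|^2\,dx_\perp
\le2\|f\|_2\langle f,H_bf\rangle^{1/2},
\]
because $\nabla|f|^2=2\re\big(\overline f\,(\nabla+iA)f\big)$ for any real
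vector potential $A$.
\end{proof}

\subsection{Cutting off the phonon modes}

Write $\tilde k:=(k_\perp/\sqrt b,\,k_3)$. As $|\tilde k|\le|k|$, momentum
space is the disjoint union of
\[
\Gamma_<:=\{|k|<1\},\qquad
\Gamma:=\{|k|\ge1,\ |\tilde k|\le\theta^{-1}\},\qquad
\Gamma_>:=\{|\tilde k|>\theta^{-1}\}.
\]
Accordingly $\N=\N_<+\N_\Gamma+\N_>$ and $v_x=v_x^<+v_x^\Gamma+v_x^>$. The part
of the field that will be kept is
\[
\xi(x):=\ell^{-3/2}\Phi(v_x^\Gamma).
\]

\begin{lem}\label{lem:cutoff}
$\ell^{-2}\N+\sqrt\alpha\,\ell^{-3/2}\Phi(v_x)
\ge\ell^{-2}\N_\Gamma+\sqrt\alpha\,\xi(x)-C\theta T$.
\end{lem}

\begin{proof}
For the low modes, completing the square gives
\[
\ell^{-2}\N_<+\sqrt\alpha\,\ell^{-3/2}\Phi(v_x^<)
\ge-\frac\alpha\ell\|v_x^<\|_2^2=-\frac\alpha{\pi\ell}.
\]
For the high modes write $T=\sum_{j=1}^3\Pi_j^2$, where $\Pi_3=-i\partial_3$
and $\Pi_1,\Pi_2$ are $b^{-1/2}$ times the two magnetic momenta in $H_b$. Then
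$[\Pi_j,e^{ik\cdot x}]=\tilde k_je^{ik\cdot x}$, so
\[
\Phi(v_x^>)=\sum_{j=1}^3\big[\Pi_j,\,a(f_{j,x})-a^\dagger(f_{j,x})\big],\qquad
f_{j,x}(k):=\frac{\tilde k_j}{|\tilde k|^2}\,v_x^>(k).
\]
Each of $\|a(f_{j,x})\Psi\|$ and $\|a^\dagger(f_{j,x})\Psi\|$ is at most
$\|f_{j,0}\|_2\|(\N_>+1)^{1/2}\Psi\|$. With $G^2:=\sum_j\|f_{j,0}\|_2^2$ the
Schwarz inequality gives
\begin{equation}\label{eq:LY}
|\langle\Psi,\Phi(v_x^>)\Psi\rangle|
\le4G\,\|T^{1/2}\Psi\|\,\|(\N_>+1)^{1/2}\Psi\|.
\end{equation}
(Strictly speaking this is derived with the cutoff $|k|\le\Lambda$ in place.
The same estimate for the shells $\Lambda<|k|\le\Lambda'$ shows that the limit
$\Lambda\to\infty$ exists.) A unit vector $n$ has
$|\tilde n|\ge\max(|n_3|,b^{-1/2})$, so in polar coordinates
\[
G^2=\frac1{4\pi^2}\int_{\Gamma_>}\frac{dk}{|k|^2|\tilde k|^2}
=\frac\theta{4\pi^2}\int_{S^2}\frac{dn}{|\tilde n|}
\le\frac\theta\pi\Big(1+\frac12\ln b\Big)\le\frac{\theta\ell}{2\pi}.
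\]
Hence \eqref{eq:LY} implies
\[
\sqrt\alpha\,\ell^{-3/2}\Phi(v_x^>)
\ge-\ell^{-2}(\N_>+1)-\frac{2\alpha}\pi\,\theta T.
\]
The lemma follows since $\ell^{-2}\le\ell^{-1}\le\theta T$.
\end{proof}

\subsection{Reduction to a classical field}\label{sub:end}

\begin{lem}\label{lem:field}
For every $x_\perp\in\R^2$ and every interval $I$ of length $\theta^{-1/2}$,
as forms on $\mathcal F$,
\[
\ell^{-2}\N_\Gamma\ge\frac12\int_I\xi(x_\perp,t)^2\,dt-\theta.
\]
\end{lem}

\begin{proof}
On $\Gamma$ one has $1\le|k|^2\le b\theta^{-2}\le B$. For each $k_3$ therefore
\begin{equation}\label{eq:slice}
\int_{\R^2}\frac{1_\Gamma(k)}{|k|^2}\,dk_\perp\le\pi\int_1^B\frac{ds}s=\pi\ell.
\end{equation}
Since also $|k_3|\le\theta^{-1}$ on $\Gamma$, this gives
$\|v_x^\Gamma\|_2^2\le\ell/(2\pi\theta)$. Let $\zeta\in\mathcal F$ be in the
form domain of $\N$. By Plancherel's identity in $x_3$, the Schwarz inequality
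in $k_\perp$, and \eqref{eq:slice},
\[
\int_\R\|a(v_x^\Gamma)\zeta\|^2dx_3
=\frac1{2\pi}\int_\R\Big\|\int_{\R^2}\frac{1_\Gamma(k)}{|k|}
e^{ik_\perp\cdot x_\perp}a_k\zeta\,dk_\perp\Big\|^2dk_3
\le\frac\ell2\langle\zeta,\N_\Gamma\zeta\rangle.
\]
The commutation relations give
$\|\Phi(f)\zeta\|^2\le4\|a(f)\zeta\|^2+2\|f\|_2^2\|\zeta\|^2$, so
\[
\frac12\int_I\|\xi(x_\perp,t)\zeta\|^2dt
\le\ell^{-2}\langle\zeta,\N_\Gamma\zeta\rangle
+\frac{\theta^{-3/2}}{2\pi\ell^2}\|\zeta\|^2.
\]
The choice of $\theta$ makes $\theta^{-3/2}\ell^{-2}=\theta$.
\end{proof}

\noindent The functions $f\in L^2(\R^3)$ with $\overline{f(k)}=f(-k)$ form a
real Hilbert space whose complexification is $L^2(\R^3)$, and their field
operators commute. The Schr\"odinger representation of Fock space
\cite[Section X.7]{RS} diagonalizes them simultaneously: there are a
probability space $(Q,\mu)$ and a unitary identification
$\mathcal F=L^2(Q,\mu)$ under which each such $\Phi(f)$ is multiplication by a
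real Gaussian random variable of variance $\|f\|_2^2$. Since $\Gamma=-\Gamma$,
this applies to $f=v_x^\Gamma$. Thus $\xi(x)$ is multiplication by a real
function $\xi(x,q)$ of $q\in Q$. It can be taken jointly measurable, because
$v_x^\Gamma$ is norm continuous in $x$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\rho=\rho_\Psi$, and from now on write $\Psi$ for $U\Psi$, viewed as a
complex function $\Psi(x_\perp,x_3,q)$.

\textbf{Step 1} (Freezing $x_\perp$). Lemmas \ref{lem:coulomb} and
\ref{lem:cutoff} produce a total error $C_1\theta T$, with $C_1$ depending only
on $\alpha$ and $\beta$. Let $B$ be so large that $C_1\theta\le1/4$. Then
$(1-C_1\theta/b)H_b\ge b-C_1\theta$, and so
\[
\mathbb K\ge b-C_1\theta+\mathbb L,\qquad
\mathbb L:=-(1-C_1\theta)\partial_3^2-\beta\delta(x_3)
+\ell^{-2}\N_\Gamma+\sqrt\alpha\,\xi(x).
\]
In $\mathbb L$ the variable $x_\perp$ is merely a parameter.

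\textbf{Step 2} (Localization). Fix a real $\chi\in C_0^\infty(-\frac12,\frac12)$
with $\|\chi\|_2=1$. The function
$\chi_y(x_3):=\theta^{1/4}\chi(\sqrt\theta\,(x_3-y))$ is supported in an
interval $I_y$ of length $\theta^{-1/2}$. One has $\int\chi_y^2\,dy=1$ and
$\int\|\partial_3(\chi_y\Psi)\|^2dy=\|\partial_3\Psi\|^2+\theta\|\chi'\|_2^2$.
Hence
\[
\langle\Psi,\mathbb L\Psi\rangle\ge
\int_\R\langle\chi_y\Psi,\mathbb L\,\chi_y\Psi\rangle\,dy-C\theta.
\]

\textbf{Step 3} (Eliminating the field). For $z=(y,x_\perp,q)$ put
$dz=dy\,dx_\perp\,d\mu(q)$ and
\[
u_z(t):=\chi_y(t)\Psi(x_\perp,t,q),\qquad \xi_z(t):=\xi(x_\perp,t,q).
\]
For almost every $z$ the function $u_z$ lies in $H^1(\R)$. Apply
Lemma~\ref{lem:field} with $I=I_y$ to the vectors
$(\chi_y\Psi)(x)\in\mathcal F$, and integrate over $x$ and $y$. With Steps 1
and 2 this gives
\begin{align*}
\langle\Psi,\mathbb K\Psi\rangle\ge b-C\theta
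+\int\Big[&(1-C_1\theta)\|u_z'\|_2^2-\beta|u_z(0)|^2\\
&+\int_{I_y}\Big(\frac12\|u_z\|_2^2\,\xi_z(t)^2
+\sqrt\alpha\,|u_z(t)|^2\xi_z(t)\Big)dt\Big]dz.
\end{align*}
Now $\xi_z(t)$ is a real number. When $u_z\ne0$, completing the square bounds
the inner integrand from below by $-\frac\alpha2|u_z(t)|^4/\|u_z\|_2^2$. Define
$\varphi_z:=u_z/\|u_z\|_2$ for such $z$, and $dP:=\|u_z\|_2^2\,dz$. Then $P$ is
a probability measure,
\begin{equation}\label{eq:mixture}
\int|\varphi_z(t)|^2dP=\rho(t)\qquad\text{for every }t\in\R,
\end{equation}
and
\begin{equation}\label{eq:average}
\langle\Psi,\mathbb K\Psi\rangle\ge b-C\theta
+\int\Big(\E(\varphi_z)-C_1\theta\|\varphi_z'\|_2^2\Big)dP.
\end{equation}

\textbf{Step 4} (Averaging). Fix $t\in\R$. By \eqref{eq:coercive} with
$C_1\theta\le1/4$, and then by \eqref{eq:stable}, the integrand in
\eqref{eq:average} is at least
\[
\e+\frac12\big(\E(\varphi_z)-\e\big)-C\theta
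\ge\e+C^{-1}\big(|\varphi_z(t)|^2-\phi_0(t)^2\big)^2-C\theta.
\]
Jensen's inequality and \eqref{eq:mixture} give
\[
\langle\Psi,\mathbb K\Psi\rangle\ge
b+\e+C^{-1}\big(\rho(t)-\phi_0(t)^2\big)^2-C\theta.
\]
Take the supremum over $t$ and multiply by $\ell^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:main}]
Theorem~\ref{thm:lower} gives $E_0(B)\ge B+\e\ell^2-C\ell^{6/5}$. Together with
Theorem~\ref{thm:upper} this proves Theorem~\ref{thm:energy}.

The statement about the minimizer is contained in Theorem~\ref{thm:1d}.
Subtracting the bound of Theorem~\ref{thm:upper} from that of
Theorem~\ref{thm:lower} gives \eqref{eq:rate}. Hence
$\rho_{\Psi^{(B)}}\to\phi_0^2$ uniformly. Both functions have integral one, so
by dominated convergence
\[
\|\rho_{\Psi^{(B)}}-\phi_0^2\|_1
=2\int_\R\big(\phi_0^2-\rho_{\Psi^{(B)}}\big)_+dt\longrightarrow0.
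\]
Uniform convergence yields \eqref{eq:weak} for a bounded measure, and
convergence in $L^1$ yields it for a bounded function.
\end{proof}

\appendix

\section{Bound on the Regularized Coulomb Potential}

\begin{lem}\label{lem:log}
Let $g\in L^1(\R)$ satisfy $|g(t)-g(0)|\le L|t|^{1/2}$ for all $t$. Then for
every $s>0$
\[
\Big|\int_\R\frac{g(t)}{\sqrt{s^2+t^2}}\,dt-2\arsinh(1/s)\,g(0)\Big|
\le\|g\|_1+4L.
\]
\end{lem}

\begin{proof}
The region $|t|>1$ contributes at most $\|g\|_1$. On $|t|\le1$ the kernel has
integral $2\arsinh(1/s)$, and replacing $g(t)$ by $g(0)$ costs at most
$L\int_{-1}^1|t|^{-1/2}dt=4L$.
\end{proof}

\end{document}
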